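# Revealed Attentional Interference When Preferences Are Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Attentional Interference Model of Cheung, Lin and Sheu (2026), two parameters govern whether an external stimulus enters consideration and whether it displaces what would otherwise be considered. Their main theorem gives the range of these parameters for a given preference, which leaves the identified range as a union over $n!$ preferences. We characterize the identified range directly, for every collection of menus and on the whole parameter square. Maximal permeation obeys a min–max formula, and a greedy procedure computes it exactly in polynomial time. The consistent preferences form an antimatroid, and every antimatroid arises. We also obtain sharp preference-specific ranges when stimuli are arbitrarily correlated with internal attention, and when internal attention is monotonic and displacement is arbitrary. In both extensions, identification with an unknown preference is NP-hard.

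**Keywords:** Stochastic Choice, Limited Consideration, Partial Identification, Antimatroids

**JEL:** C61, D11, D90

## 1 Introduction

A platform records which products it displays and which products are bought. It rarely knows how the buyer ranks them. A displayed product that goes unsold may have been overlooked, or it may have been examined and rejected. A bound on the attentional effect of the display must allow for both explanations.

Cheung, Lin and Sheu (2026, henceforth CLS) study this problem by adding observable stimuli to choice with limited consideration (Masatlioglu, Nakajima and Ozbay, 2012; Manzini and Mariotti, 2014; Cattaneo et al., 2020). A stimulus enters consideration with probability $\beta$. If it enters, it displaces internal attention with probability $\alpha$. For a given preference and $\beta<1$, their Theorem 1 characterizes the admissible parameters by the Attentional Interference Inequality (AII). An analyst who does not know the preference must take a union over all rankings, and their formula for maximal permeation is a maximum over $n!$ of them. Petri and Wang (2026) obtain bounds on attention in a different model of advertising.

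In this paper, we remove the preference from the characterization. A parameter pair is rejected exactly when some set of alternatives has no member that could be its best element, according to an explicit inequality in observables. This gives a min–max formula for the boundary of the identified range. One pass through the alternatives computes the bound, a preference attaining it, and a set certifying that no preference does better.

The elimination method has a long history. It appears in scheduling (Lawler, 1973) and graph degeneracy (Matula and Beck, 1983). Boyd and Faigle (1990), Kempner and Levit (2003) and Eppstein (2025) develop its connection with antimatroids. In choice theory, de Clippel and Rozen (2021) use an enumeration procedure to test restrictions on lower contour sets. Such arguments need an alternative to remain admissible when other alternatives are eliminated, and the AII lacks this property. Our main step is to construct an inequality that has the property and selects the same preferences.

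Section 2 presents the model and shows that the AII is linear after a change of coordinates. Section 3 gives the main theorem and its implications for revealed preference. It also shows that one preference generates the whole identified range when there is one menu, whereas exponentially many may be needed in general.

Section 4 drops the independence between stimuli and internal attention. Section 5 treats monotonic internal attention, which CLS analyze for $\alpha=1$, at every $\alpha$. In each case we characterize the range for a given preference and show that the efficient procedure has no counterpart unless P = NP. Proofs are in the appendix.

## 2 The framework

### 2.1 Preliminaries

Let $X$ be a set of $n$ alternatives and $\mathcal D$ a nonempty collection of nonempty subsets, called menus. A *choice rule* assigns to each menu $S$ a distribution on $S$. An *attention rule* assigns to it a distribution on the nonempty subsets of $S$. Both are extended by zero elsewhere. The analyst observes a choice rule $\rho$ and an attention rule $\gamma$, the *external stimuli*.

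A preference $\succ$ is a strict linear order on $X$. Its lower contour sets are $L_\succ(x):=\{y:x\succsim y\}$. We write $\gamma_\succ(x|S)$ for the probability that $x$ is best in a set drawn from $\gamma(\cdot|S)$, and similarly for other attention rules.

For $Y\subseteq X$ and $x\in Y$, define
$$
r_S(Y):=\sum_{y\in Y}\rho(y|S),\qquad
g_S(Y):=\sum_{A\subseteq Y}\gamma(A|S),\qquad
m_S(x,Y):=\sum_{A:\,x\in A\subseteq Y}\gamma(A|S).
$$
These quantities are observable, and $\gamma_\succ(x|S)=m_S(x,L_\succ(x))$. In statements about computation, inputs are rational and $\gamma$ is given by listing the sets with positive probability.

### 2.2 Attentional Process

**Definition 1 (Attentional Interference Model; CLS).** At menu $S$, a presentation set $R\sim\gamma(\cdot|S)$ and an internal set $T\sim\delta(\cdot|S)$ are drawn independently. The decision maker chooses the $\succ$-best element of
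$$
T\ \text{ with probability }1-\beta,\qquad
R\ \text{ with probability }\alpha\beta,\qquad
T\cup R\ \text{ with probability }(1-\alpha)\beta .
$$
Let $\mathbf I_\succ$ be the set of $(\alpha,\beta)\in[0,1]^2$ for which some attention rule $\delta$ generates $\rho$ in this way. We then call $\succ$ *consistent* with $(\alpha,\beta)$. The *identified range* is $\mathbf I:=\bigcup_\succ\mathbf I_\succ$.

For $\beta<1$ we use the coordinates
$$
u:=\alpha\beta,\qquad v:=\frac{(1-\alpha)\beta}{1-\beta}.
$$
Here $u$ is the probability of displacement, and $v$ is the odds of retention against blocking. Put
$$
d_S(Y):=\frac{r_S(Y)-u\,g_S(Y)}{(1-\beta)(1+v\,g_S(Y))},\qquad
\theta_S(Y):=\frac{u+v\,r_S(Y)}{1+v\,g_S(Y)},
$$
and
$$
P_\succ(x|S):=d_S(L_\succ(x))-d_S(L_\succ(x)\setminus x).
$$
The next lemma restates Theorem 1 of CLS in these coordinates.

**Lemma 1 (Linear Form of the AII).** *Let $\beta<1$. A rule $\delta$ generates $\rho$ under $(\succ,\alpha,\beta)$ if and only if $\delta_\succ=P_\succ$ on $\mathcal D$. Such a rule exists if and only if*
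$$
\rho(x|S)\ \ge\ \theta_S(L_\succ(x))\,\gamma_\succ(x|S)\qquad\text{for all }x\in S\in\mathcal D. \tag{AII}
$$

After the denominator is cleared, (AII) is linear in $(u,v)$. Each preference therefore contributes a convex polygonal region in these coordinates.

## 3 Revealed Attentional Interference

### 3.1 Identification

For $x\in Y$ and a menu $S$ with $m_S(x,Y)>0$, define
$$
\tau_S(x,Y):=\frac{\rho(x|S)}{m_S(x,Y)},\qquad
\psi_S(x,Y):=\min_{Y\subseteq Z\subseteq X}\big[r_S(Z)-\tau_S(x,Y)\,g_S(Z)\big]^+ ,
$$
where $t^+:=\max\{t,0\}$. Neither quantity involves a preference or a parameter.

**Definition 2 (Preference-Free Inequality).** An alternative $x\in Y$ is *eligible in $Y$* at $(\alpha,\beta)$ if, for every menu with $m_S(x,Y)>0$, the numbers $\tau=\tau_S(x,Y)$ and $\psi=\psi_S(x,Y)$ satisfy
$$
\alpha\beta\le\tau
\qquad\text{and}\qquad
(1-\alpha)\beta\,\psi\le(1-\beta)(\tau-\alpha\beta). \tag{PFI}
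$$

For $\beta<1$, (PFI) is the single inequality $u+v\psi\le\tau$. To interpret it, suppose that $x$ is best in $Y$ and that the presentation set lies in $Y$ and contains $x$. Then $x$ is chosen if displacement occurs. It is also chosen under retention if the internal set contains nothing better. The terms $u$ and $v\psi$ are lower bounds for the probabilities of these two events.

For fixed $\alpha$, (PFI) holds exactly when $\beta\le B_\alpha(\tau,\psi)$, where
$$
B_\alpha(\tau,\psi):=\frac{2\tau}{\kappa+\sqrt{\kappa^2-4\alpha\tau}},\qquad
\kappa:=\alpha+\tau+(1-\alpha)\psi,
$$
and $0/0$ is read as $1$. Below, $\min_S$ ranges over menus with $m_S(x,Y)>0$ and equals $1$ if there are none.

The computation will not require the minimization over $Z$. Let $\psi^0_S(x,Y)$ be the term with $Z=Y$.

**Greedy procedure.** Fix $\alpha$ and start with $Y=X$.

1. Give each $x\in Y$ the score $\min_S B_\alpha\big(\tau_S(x,Y),\psi^0_S(x,Y)\big)$.
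2. Delete an alternative with the highest score, and record that score.
3. Repeat until $Y$ is empty. Rank the alternatives in order of deletion, best first.

**Theorem 1 (Preference-Free Identification).** *For any $\mathcal D$, any data $(\rho,\gamma)$ and any $(\alpha,\beta)\in[0,1]^2$:*

*(i) $(\alpha,\beta)\in\mathbf I_\succ$ if and only if every $x$ is eligible in $L_\succ(x)$.*

*(ii) $(\alpha,\beta)\in\mathbf I$ if and only if every nonempty $Y\subseteq X$ has an eligible alternative. Equivalently,*
$$
\mathbf I=\{(\alpha,\beta)\in[0,1]^2:\beta\le\bar\beta(\alpha)\},\qquad
\bar\beta(\alpha):=\min_{\emptyset\ne Y\subseteq X}\ \max_{x\in Y}\ \min_S\ B_\alpha\big(\tau_S(x,Y),\psi_S(x,Y)\big).
$$

*(iii) The smallest score recorded by the greedy procedure equals $\bar\beta(\alpha)$. The resulting preference is consistent with $(\alpha,\beta)$ for every $\beta\le\bar\beta(\alpha)$. The first set at which the smallest score is recorded attains the outer minimum.*

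The procedure evaluates $B_\alpha$ at most $n(n+1)|\mathcal D|/2$ times. The scores are roots of rational quadratics, so they can be compared exactly in polynomial time.

The main step of the proof is the following lemma. Call a set *reachable* at $(\alpha,\beta)$ if it can be obtained from $X$ by successively deleting an alternative that is eligible in the current set.

**Lemma 2 (Reachable Sets).** *Let $Y$ be reachable. Eligibility in $Y$ is unchanged when $\psi$ is replaced by $\psi^0$. If $\beta<1$, then $\theta_S(Y)\le\theta_S(Z)$ for all $S$ and all $Z\supseteq Y$, and $x$ is eligible in $Y$ if and only if*
$$
\rho(x|S)\ \ge\ \max\{u,\theta_S(Y)\}\,m_S(x,Y)\qquad\text{for all }S\in\mathcal D. \tag{1}
$$

On other sets, the minimization over $Z$ is needed. Take the single menu $X=\{a,b,c\}$, with $\gamma(\{a,b\})=\gamma(\{c\})=\frac12$ and $\rho=(\frac12,\frac12,0)$. The preference $a\succ b\succ c$ and the internal set $T=\{b\}$ show that $(0,1)\in\mathbf I$. Using $\psi^0$ at $Y=\{a,b\}$ would wrongly give $\bar\beta(0)\le\frac23$.

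### 3.2 Identifying Permeation Under Special Cases

Substituting the three benchmark specifications of CLS into $u+v\psi\le\tau$ gives the following bounds.

**Corollary 1 (Benchmark Bounds).** *Under Perfect Displacement ($\alpha=1$), Unified Interference ($\alpha=\beta$) and Perfect Retention ($\alpha=0$), a value $\beta<1$ is admissible if and only if it is at most the value of $\min_Y\max_{x\in Y}\min_S$ applied, respectively, to*
$$
\tau,\qquad \frac{\sqrt{\psi^2+4\tau}-\psi}{2},\qquad \frac{\tau}{\tau+\psi}.
$$

Lowering $\alpha$ preserves consistency (CLS, Theorem 2). The last formula therefore gives the global maximum of permeation.

With one menu, the threshold in (1) is common to all alternatives, and the ranking can be chosen without knowing the parameters.

**Proposition 1 (One Menu).** *Let $\mathcal D=\{S\}$. Construct $\succ^*$ from the top by repeatedly deleting an $x\in Y$ that maximizes $\tau_S(x,Y)$, taken to be $\infty$ when $m_S(x,Y)=0$. Then $\mathbf I=\mathbf I_{\succ^*}$.*

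**Example 1.** Let $S=X=\{a,b,c\}$, $\gamma(\{a,b\})=\gamma(\{b,c\})=\frac12$ and $\rho=(\frac35,\frac15,\frac15)$. We may take $a\succ^*b\succ^*c$. The only restriction comes from $Y=\{b,c\}$, where $\tau=\frac25$ and $\psi=\frac15$. Thus $\mathbf I$ is described by $\beta<1$ and $5u+v\le2$. In particular, $\bar\beta(1)=\frac25$ and $\bar\beta(0)=\frac23$.

One might hope that a short list of preferences, or of linear inequalities, describes $\mathbf I$ for every dataset. This is false.

**Proposition 2 (Many Menus).** *For every $k\ge1$ there are data with $2k+2$ alternatives, $3k$ menus and $O(k)$-bit probabilities such that $\mathbf I$ is not a union of fewer than $2^k$ sets $\mathbf I_\succ$. Moreover, $\mathbf I$ meets the curve*
$$
1/\beta=2+s,\qquad 1/(\alpha\beta)=6-s,\qquad 0<s<1,
$$
*in at least $2^k$ connected components.*

In $(u,v)$ coordinates this curve lies on the hyperbola $v(7u-1)=u(2-8u)$, which each line meets at most twice. Any description of $\mathbf I$ by unions and intersections of half-planes therefore uses exponentially many of them. Theorem 1 nevertheless finds the bound at any given $\alpha$ in polynomial time.

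### 3.3 Revealed Preference

Call a nonempty set $\mathcal Q$ of preferences an *antimatroid* if there are sets $E(Y)\subseteq Y$ such that
$$
E(Z)\cap Y\subseteq E(Y)\ \text{ whenever }Y\subseteq Z,
\qquad
\mathcal Q=\{\succ\ :\ x\in E(L_\succ(x))\text{ for all }x\}.
$$
This is the usual description of an antimatroid by its complete orderings: once an alternative may be ranked next, it remains available.

**Theorem 2 (Consistent Preferences).** *Let $(\alpha,\beta)\in\mathbf I$.*

*(i) The consistent preferences form an antimatroid.*

*(ii) For $x\ne y$, all of them rank $x$ above $y$ if and only if $y$ survives when, starting from $X$, eligible alternatives other than $x$ are deleted for as long as possible, in any order.*

*Conversely, for every $\alpha\in[0,1]$ and $\beta\in(0,1)$, every antimatroid on $X$ is the set of consistent preferences for some data.*

By Lemma 2, the test in (ii) takes polynomial time. The converse shows that the model imposes no further structure on the set of consistent preferences.

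## 4 Targeted Stimuli

Advertisements are often aimed at people who already have particular products in mind. We now allow $(T,R)$ to have any joint distribution at each menu, subject to $R\sim\gamma(\cdot|S)$. The three probabilities in Definition 1 apply conditionally on $(T,R)$. Denote the resulting ranges by $\mathbf J_\succ$ and $\mathbf J:=\bigcup_\succ\mathbf J_\succ$.

Let $e(x|S):=\rho(x|S)-\beta\gamma_\succ(x|S)$, with positive and negative parts $e^+$ and $e^-$.

**Theorem 3 (Revealed Interference under Targeting).**

*(i) A pair $(\alpha,\beta)\in[0,1]^2$ belongs to $\mathbf J_\succ$ if and only if, for all $x\in S\in\mathcal D$,*
$$
\rho(x|S)\ge\alpha\beta\,\gamma_\succ(x|S), \tag{2}
$$
$$
(1-\alpha\beta)\sum_{y\succsim x}e^-(y|S)\ \le\ (1-\alpha)\beta\sum_{y\succsim x}e^+(y|S). \tag{3}
$$

*(ii) Fix a rational pair $(\alpha,\beta)$. Membership in $\mathbf J$ can be decided in polynomial time if $\alpha=1$ or $\beta=0$. For every other pair it is NP-complete, even when menus have at most six alternatives.*

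An alternative with $e<0$ must sometimes lose to a better alternative retained from internal attention. Condition (3) states how large a surplus the better alternatives must then show. For the preference in Example 1, targeting raises the bound at $\alpha=0$ from $\frac23$ to $(1+\sqrt{41})/10\approx0.74$.

## 5 Non-parametric Restriction over Internal Attention

We return to independent draws. Following Cattaneo et al. (2020), call $\delta$ *monotonic* if it extends to all nonempty subsets of $X$ so that $\delta(T|A)\le\delta(T|A\setminus x)$ whenever $\emptyset\ne T\subseteq A\setminus x$. Let $\mathbf I^M_\succ$ and $\mathbf I^M$ be the ranges under this restriction. As in CLS, we take $\beta<1$ in this section.

For $y\in A\subseteq X$, define
$$
\ell(y,A):=\max\{P_\succ(y|S):\ S\in\mathcal D,\ A\subseteq S,\ S\cap L_\succ(y)=A\cap L_\succ(y)\},
$$
with value $0$ if no menu qualifies.

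**Theorem 4 (Monotonic Attention with Arbitrary Displacement).**

*(i) For any $\mathcal D$, a pair $(\alpha,\beta)\in[0,1]\times[0,1)$ belongs to $\mathbf I^M_\succ$ if and only if $P_\succ\ge0$ and*
$$
\sum_{y\in A}\ell(y,A)\le1\qquad\text{for every }A=S\cap L_\succ(x),\ x\in S\in\mathcal D. \tag{4}
$$

*(ii) For every rational $\lambda\in[\frac12,1)$, it is NP-hard to distinguish $\mathbf I^M=[0,1]\times\{0\}$ from $\mathbf I^M=[0,1]\times[0,\lambda]$. This holds even when menus have at most three alternatives and all their nonempty subsets are observed.*

Part (i) combines Lemma 1 with the limited-data characterization of Cattaneo et al., which CLS apply at $\alpha=1$. The form (4) requires checking at most $n|\mathcal D|$ sets. For fixed $v$, the quantity $(1-u)P_\succ$ is affine in $u$, so the admissible values of $u$ form an interval. The interval found by CLS is the case $v=0$.

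De Clippel and Rozen (2021) show that testing deterministic limited attention on limited data is NP-hard. The difficulty in part (ii) has a different source: our instances are consistent with every preference at $\beta=0$, and become hard only when permeation is positive.

## 6 Conclusion

The identified range of the Attentional Interference Model can be found without knowing or enumerating preferences. Every admissible parameter pair is supported by a greedily constructed ranking, and every inadmissible pair is refuted by a single set of alternatives. Under targeting or monotonic internal attention, the range for a given preference remains explicit, but searching over preferences is NP-hard. All these results concern population probabilities. Inference on the min–max bound from finite samples remains to be developed.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

We follow the inversion argument of CLS. Fix $S$ and let $D(L):=\sum_{A\subseteq L}\delta(A|S)$. The choice belongs to a lower contour set $L$ exactly when the consideration set is contained in $L$. Hence, for any $\beta\in[0,1]$, $\delta$ generates $\rho(\cdot|S)$ if and only if
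$$
r_S(L)=(1-\beta)D(L)+\big[\alpha\beta+(1-\alpha)\beta D(L)\big]g_S(L) \tag{A1}
$$
for every lower contour set $L$.

For $\beta<1$, this says $D(L)=d_S(L)$, or equivalently $\delta_\succ=P_\succ$. We have $d_S(\emptyset)=0$ and $d_S(X)=1$. A suitable $\delta$ therefore exists exactly when $P_\succ\ge0$, since it can then be supported on singletons.

The definitions give $\theta_S=u+v(1-\beta)d_S$ and $r_S=\theta_Sg_S+(1-\beta)d_S$. Subtracting the latter identity at $Y\setminus x$ from the same identity at $Y$ yields
$$
\rho(x|S)-\theta_S(Y)m_S(x,Y)
=(1-\beta)\big(1+v\,g_S(Y\setminus x)\big)\big(d_S(Y)-d_S(Y\setminus x)\big). \tag{A2}
$$
Thus $P_\succ\ge0$ is equivalent to (AII). ∎

### A.2 Proof of Lemma 2

We first record two properties of (PFI).

**(F1)** *For fixed $\alpha$ and $\tau,\psi\ge0$, (PFI) holds exactly for $\beta\in[0,B_\alpha(\tau,\psi)]$.*

For $\beta<1$, the expression $u+v\psi$ is continuous and nondecreasing in $\beta$, and it vanishes at $0$. At $\beta=1$, (PFI) says that $\alpha\le\tau$ and $(1-\alpha)\psi=0$. This holds exactly when (PFI) holds for all $\beta<1$. The solution set is therefore a closed interval starting at $0$.

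If $(1-\alpha)\psi>0$, its endpoint is the root in $[0,1)$ of $\alpha\beta^2-\kappa\beta+\tau$. Otherwise the endpoint is $\tau/\max\{\alpha,\tau\}$. Both agree with $B_\alpha$.

**(F2)** *If $x\in Y\subseteq Z$ and $x$ is eligible in $Z$, then it is eligible in $Y$.*

If $m_S(x,Y)>0$, then $m_S(x,Z)\ge m_S(x,Y)>0$. Hence $\tau_S(x,Y)\ge\tau_S(x,Z)$ and $\psi_S(x,Y)\le\psi_S(x,Z)$. Both changes relax (PFI).

Now let $\beta<1$. For any $t$,
$$
\theta_S(Z)\le t\iff u+v\big(r_S(Z)-t\,g_S(Z)\big)\le t .
$$
So (PFI) says $\tau\ge\max\{u,\min_{Z\supseteq Y}\theta_S(Z)\}$, while its version with $\psi^0$ says $\tau\ge\max\{u,\theta_S(Y)\}$. All claims for $\beta<1$ follow once we show that $\theta_S(Y)\le\theta_S(Z)$ for $Z\supseteq Y$.

We use induction on the number of deletions. The case $Y=X$ is trivial. Let $Y_0=X$, $Y_i=Y_{i-1}\setminus x_i$ and $Y_k=Y$, where $x_i$ is eligible in $Y_{i-1}$. Fix $S$. The induction hypothesis gives (1) at each $Y_{i-1}$, so
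$$
\rho(x_i|S)\ge\theta_S(Y_{i-1})\,m_S(x_i,Y_{i-1}).
$$
By (A2), $d_S$ weakly decreases along the chain, and so does $\theta_S$. With $t:=\theta_S(Y)\ge0$, we obtain $\rho(x_i|S)\ge t\,m_S(x_i,Y_{i-1})$ for all $i$.

Let $Z\supseteq Y$. Every $A\subseteq Z$ that is not contained in $Y$ has a first deleted element $x_i$. This element belongs to $Z$ and satisfies $x_i\in A\subseteq Y_{i-1}$. Therefore
$$
t\big(g_S(Z)-g_S(Y)\big)\le t\sum_{i:\,x_i\in Z}m_S(x_i,Y_{i-1})\le r_S(Z)-r_S(Y).
$$
Multiply by $v$ and add the equality $t(1+vg_S(Y))=u+vr_S(Y)$. The result is $t(1+vg_S(Z))\le u+vr_S(Z)$, that is, $t\le\theta_S(Z)$.

Finally, let $\beta=1$. By (F1), a set reachable at $(\alpha,1)$ is reachable at $(\alpha,\beta')$ for all $\beta'<1$. The two versions of eligibility agree at every such $\beta'$, so (F1) shows that they agree at $1$. ∎

### A.3 Proof of Theorem 1

**(i)** Suppose that $\delta$ generates $\rho$ under $(\succ,\alpha,\beta)$. Fix $x$ and $S$ with $m_S(x,L)>0$, where $L=L_\succ(x)$. Put $t:=\alpha\beta+(1-\alpha)\beta D(L)$.

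Subtract (A1) at $L\setminus x$ from (A1) at $L$. Since $D(L\setminus x)\le D(L)$, this gives $\rho(x|S)\ge t\,m_S(x,L)$. Hence $\tau\ge t\ge\alpha\beta$. Taking $Z=L$ in the definition of $\psi$ and using (A1) gives $\psi\le(1-\beta)D(L)$. Consequently,
$$
(1-\alpha)\beta\psi\le(1-\beta)(t-\alpha\beta)\le(1-\beta)(\tau-\alpha\beta).
$$

Conversely, suppose that every $x$ is eligible in $L_\succ(x)$. All lower contour sets are then reachable. For $\beta<1$, Lemma 2 gives (AII), and Lemma 1 gives a representation. For $\beta=1$, (F1) and the case just proved give a representation at every $\beta'<1$. The set of attention rules is compact and (A1) is continuous in $(\beta,\delta)$, so a limit point as $\beta'\uparrow1$ is a representation at $\beta=1$.

**(ii)** If $\succ$ is consistent, then (i) and (F2) show that the best element of any nonempty $Y$ is eligible in $Y$. Conversely, if every nonempty set has an eligible alternative, we can delete eligible alternatives until none remain. The order of deletion is consistent by (i). The formula now follows from (F1).

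**(iii)** Let $\beta^*$ be the smallest recorded score. Since $\psi\le\psi^0$, every deletion is eligible at each $\beta\le\beta^*$. By (i), the resulting preference is consistent with all these values. In particular, $\bar\beta(\alpha)\ge\beta^*$. If $\beta^*=1$, all claims follow.

Otherwise, let $Y$ be the first set at which $\beta^*$ is recorded. Take any $\beta\in(\beta^*,1)$ below all earlier recorded scores. Then $Y$ is reachable at $(\alpha,\beta)$. Every score in $Y$ is below $\beta$, so Lemma 2 shows that $Y$ has no eligible alternative. Letting $\beta\downarrow\beta^*$, we find that the term for $Y$ in the outer minimum is at most $\beta^*$. Hence $\bar\beta(\alpha)=\beta^*$, and $Y$ attains the minimum. ∎

### A.4 Proof of Proposition 1

Let $(\alpha,\beta)\in\mathbf I$ with $\beta<1$. Suppose that the current set $Y$ in the construction is reachable. It has an eligible alternative by Theorem 1. By (1), an alternative maximizing $\tau_S(x,Y)$ is then eligible. Induction and Theorem 1(i) give $(\alpha,\beta)\in\mathbf I_{\succ^*}$. If $(\alpha,1)\in\mathbf I$, apply this argument at every $\beta<1$ and use (F1). ∎

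### A.5 Proof of Proposition 2

The construction makes the order of deletion reproduce the binary expansion of $s$. The alternatives are $z,w,a_1,b_1,\dots,a_k,b_k$. Let $\eta:=2^{-k-2}$ and let $\varepsilon>0$ be small. For each $i\le k$ there are three menus. In the table, $j$ ranges over $1,\dots,i-1$.

| Menu | Presentation probabilities | Choice probabilities |
|---|---|---|
| $\{a_i,z,b_1,\dots,b_{i-1}\}$ | $\varepsilon(2+\eta+2^{-i})$ on $\{a_i,z\}$; $\varepsilon2^{-j}$ on $\{a_i,z,b_j\}$; the rest on $\{z\}$ | $\varepsilon$ on $a_i$; $\varepsilon2^{-j}$ on $b_j$; the rest on $z$ |
| $\{b_i,z,w,a_1,\dots,a_{i-1}\}$ | $\varepsilon(5+\eta+2^{-i})$ on $\{b_i,z\}$; $\varepsilon2^{-j}$ on $\{b_i,z,a_j\}$; the rest on $\{w\}$ | $\varepsilon$ on $b_i$; $\varepsilon2^{-j}$ on $a_j$; $7\varepsilon$ on $z$; the rest on $w$ |
| $\{a_i,b_i,z\}$ | $1$ on the whole menu | $\frac12$ on each of $a_i,b_i$ |

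Consider a point of the curve at which $s$ is a multiple of $2\eta$. There, $\frac16\le u\le\beta\le\frac12$ and $v\le1$. At a reachable set $Y$, the threshold $t_S:=\max\{u,\theta_S(Y)\}$ lies in $[u,\beta]$, because $\theta_S(X)=\beta$.

In the first two types of menu, call the alternative receiving the remaining probability *heavy*. If it belongs to $Y$, then $r_S(Y),g_S(Y)\ge1-9\varepsilon$. Otherwise both are at most $9\varepsilon$. Thus $1/t_S$ is within $C\varepsilon$ of $2+s$ in the first case and of $6-s$ in the second, for an absolute constant $C$. Choose $\varepsilon=2^{-O(k)}$ with $C\varepsilon<\eta$ and $9\varepsilon\le\frac12$.

Apply (1). Since $t_S\le\frac12$, it can fail only for $a_i$ in the first menu, $b_i$ in the second, or $z$ in the third. Hence $w$ is always eligible. At a reachable set $Y$ containing $z$, the other remaining alternatives obey these rules:

- $a_i$ is eligible if and only if $s>2^{-i}+\sum_{j<i:\,b_j\in Y}2^{-j}$.
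- $b_i$ is eligible if and only if $w\notin Y$ and $1-s>2^{-i}+\sum_{j<i:\,a_j\in Y}2^{-j}$.
- $z$ is eligible if and only if each pair $\{a_i,b_i\}$ has lost a member.

The approximation error does not affect these comparisons, because both sides are multiples of $2\eta$. Once $z$ has been deleted, every remaining alternative is eligible.

Write $s=0.s_1\dots s_l$ in binary, with $s_l=1$ and $l\le k+1$. For $i<l$, let $c_i=a_i$ if $s_i=1$ and $c_i=b_i$ otherwise. We claim that, before $z$ is deleted:

1. For $i<l$, only $c_i$ can be deleted from the $i$th pair, and it is eligible once $w,c_1,\dots,c_{i-1}$ have been deleted.
2. If $l\le k$, neither member of the $l$th pair can be deleted.

Argue by induction on $i$, and put $\sigma:=2^{-i}+\sum_{j<i}s_j2^{-j}$. The induction hypothesis shows that the right-hand sides in the rules for $a_i$ and $b_i$ are at least $\sigma$ and $1-\sigma$, respectively. Equality holds after $c_1,\dots,c_{i-1}$ have been deleted. Now $s>\sigma$ if $i<l$ and $s_i=1$, $s<\sigma$ if $s_i=0$, and $s=\sigma$ if $i=l$. This proves both claims.

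By Theorem 1(i), the point belongs to $\mathbf I$ exactly when $l=k+1$. There are $2^k$ such points, and consecutive ones are separated by a point outside $\mathbf I$. At each of them, every consistent preference ranks exactly $c_i$ from the $i$th pair above $z$. No preference is therefore consistent with two of them. ∎

### A.6 Proof of Theorem 2

Part (i) follows from Theorem 1(i) and (F2), with $E(Y)$ the set of eligible alternatives.

For (ii), suppose that the deletions remove $y$. By Theorem 1 they can be completed to a consistent preference, and this preference ranks $y$ above $x$. Suppose instead that they stop at a set $Y$ containing $x$ and $y$. The best element of $Y$ under any consistent preference is eligible in $Y$, so it must be $x$.

For the converse, let $E$ define an antimatroid $\mathcal Q$. By the defining inclusion, a preference belongs to $\mathcal Q$ exactly when the best element of every nonempty $S$ lies in $E(S)$. In particular, $E(S)\ne\emptyset$.

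Let every nonempty $S$ be a menu, and choose $\varepsilon\in(0,1)$ with $\beta(1+n\varepsilon)\le1$. Let $\rho(\cdot|S)$ be uniform on $E(S)$. Present $S$ with probability $\varepsilon$, and otherwise present a uniformly drawn singleton from $E(S)$.

In any representation, the best element of $S$ is chosen with probability at least $\beta\varepsilon$. It must therefore belong to $E(S)$, so every consistent preference lies in $\mathcal Q$.

If $\succ$ belongs to $\mathcal Q$, the choice of $\varepsilon$ gives $\rho\ge\beta\gamma_\succ$. For $x$ in its lower contour set we then have $\tau\ge\beta$ and, taking $Z=X$, $\psi\le1-\beta$. These inequalities imply (PFI), so $\succ$ is consistent. ∎

### A.7 Proof of Theorem 3

**(i)** Menus can be treated separately. Fix $S$ and abbreviate
$$
\pi:=\gamma_\succ(\cdot|S),\qquad a:=1-\beta,\qquad c:=(1-\alpha)\beta,\qquad \rho':=\rho(\cdot|S)-\alpha\beta\pi .
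$$
Then $\rho'$ has total mass $a+c$, and $e=\rho'-c\pi$.

Let $\xi$ and $\zeta$ be the best elements of $T$ and $R$. Every joint law of $(\xi,\zeta)$ with $\zeta\sim\pi$ can be realized: take $T=\{\xi\}$ and draw $R$ from $\gamma$ conditionally on its best element being $\zeta$. We must therefore decide whether
$$
\rho'=af+ch, \tag{A3}
$$
where $f$ is the law of $\xi$ and $h$ is the law of the better of $\xi$ and $\zeta$.

If $c=0$, this is possible exactly when $\rho'\ge0$. That is condition (2), and it implies (3) because $e=\rho'$.

Assume $c>0$, and let $\phi(t):=\min\{t/c,\ t/(a+c)\}$. For vectors on $S$, write $p\sqsupseteq q$ if $\sum_{y\succsim x}p(y)\ge\sum_{y\succsim x}q(y)$ for every $x$. Condition (3) says that $\phi(e)\sqsupseteq0$.

*Necessity.* Equation (A3) gives (2). Let $p(y):=\Pr(\xi=y\succ\zeta)$ and $q(y):=\Pr(\xi\succ\zeta=y)$. Then $h=\pi+p-q$ and $f\ge p$, so
$$
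e=af+c(p-q)\ge(a+c)p-cq .
$$
It follows that $\phi(e)\ge p-q=h-\pi$. Since $h\sqsupseteq\pi$, condition (3) holds.

*Sufficiency.* Define
$$
\bar h:=\pi+\phi(e)=\min\Big\{\frac{\rho'}{c},\ \frac{\rho'+a\pi}{a+c}\Big\}\ \ge\ \frac{\rho'}{a+c}\ \ge\ 0 .
$$
Let $h\le\bar h$ be the probability vector whose cumulative sums from the top are those of $\bar h$, capped at one. Then $h\sqsupseteq\rho'/(a+c)$, and (3) gives $h\sqsupseteq\pi$.

If $a>0$, put $f:=(\rho'-ch)/a$. If $a=0$, then $h=\rho'/c$, and we put $f:=h$. In either case (A3) holds. The two upper bounds on $h$ show that $f$ is a probability vector and that $h\le f+\pi$. Also, $h\sqsupseteq\rho'/(a+c)$ gives $h\sqsupseteq f$.

It remains to construct the joint law. This is a discrete analogue of constructing a copula with a given diagonal (see Nelsen, 2006). Put $p:=(h-\pi)^+\le f$ and $q:=(h-\pi)^-\le\pi$. Then
$$
p\sqsupseteq q,\qquad \pi-q\sqsupseteq f-p,
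$$
and the two vectors in each comparison have equal mass. Quantile matching couples $p$ with $q$ so that $\xi\succsim\zeta$, and couples $f-p$ with $\pi-q$ so that $\zeta\succsim\xi$. The sum of these couplings has marginals $f$ and $\pi$. Its better element has law $p+\pi-q=h$, as required.

**(ii)** If $\alpha=1$ or $\beta=0$, dependence does not affect choice, and Theorem 1 applies. Assume $\alpha<1$ and $\beta>0$, so that $c>0$. Part (i) shows that the problem is in NP.

We reduce from one-in-three satisfiability without negations, which is NP-complete (Schaefer, 1978; Garey and Johnson, 1979, problem LO4). An instance is a family of three-element sets of variables, called clauses. It asks for a set of variables meeting each clause exactly once.

The alternatives are the variables and three more, $b,z,w$. At the menu $\{z,w\}$, both alternatives are always presented and $z$ is always chosen. This menu is consistent exactly when $z\succ w$. For each clause $K$, add two menus with weights $\omega$:

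- $K\cup\{z,w\}$, with $\omega=1$ on $K$ and $\omega(z)=-1$;
- $K\cup\{b,z,w\}$, with $\omega=-1$ on $K$, $\omega(b)=1$ and $\omega(z)=2$.

At each such menu $S$, present a uniformly drawn singleton. With $\varepsilon:=c/18$, set
$$
\rho(x|S):=\frac{\beta}{|S|}+\varepsilon\big[(a+c)\,\omega(x)^+-c\,\omega(x)^-\big]\qquad(x\in S\setminus w),
$$
and give the remaining probability to $w$. Every probability is at least $\beta/|S|-3\varepsilon\ge\alpha\beta/|S|$, so (2) holds for every preference.

At an alternative $x\succ w$, condition (3) says that the weights of the members of $S$ ranked weakly above $x$ have a nonnegative sum. At the worst alternative of $S$, condition (3) is automatic: (2) gives $\sum e^-\le c$, and $\sum e^+=a+\sum e^-$.

Under a consistent preference, the first menu forces at least one member of $K$ above $z$, and the second permits at most one. The variables above $z$ therefore solve the instance. Conversely, given a solution, rank $b$ first, followed by the selected variables, $z$, the other variables, and $w$. All conditions then hold. ∎

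### A.8 Proof of Theorem 4

**(i)** By Lemma 1, we need a monotonic $\delta$ with $\delta_\succ=P_\succ$ on $\mathcal D$.

Suppose that one exists. If $S$ qualifies in the definition of $\ell(y,A)$, the subsets whose best element is $y$ are the same in $S$ and in $A$. Monotonicity gives $P_\succ(y|S)\le\delta_\succ(y|A)$. Taking maxima and summing over $y$ proves (4).

Conversely, suppose that $P_\succ\ge0$ and (4) holds. We first extend (4) to every nonempty $A\subseteq X$. If no element of $A$ has a qualifying menu, the sum is zero. Otherwise, let $x$ be the best element that has one, say $S$. Put $A':=A\cap L_\succ(x)=S\cap L_\succ(x)$. The terms for $y\succ x$ vanish, and $\ell(y,A)\le\ell(y,A')$ for $y\in A'$. So (4) for $A'$ implies (4) for $A$.

For each $y\in A$ other than the best element, set $\delta(A\cap L_\succ(y)|A):=\ell(y,A)$. Assign the remaining probability to $A$ itself. Then $\delta(A\cap L_\succ(y)|A)\ge\ell(y,A)$ for every $y\in A$, including the best. At an observed menu this gives $\delta_\succ\ge P_\succ$, and equality follows because both sum to one.

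If $\delta(T|A)>0$ and $x\in A\setminus T$, then $T=A\cap L_\succ(y)$ for some $y\in A$ with $x\succ y$. Hence
$$
\delta(T|A\setminus x)\ge\ell(y,A\setminus x)\ge\ell(y,A)=\delta(T|A),
$$
and $\delta$ is monotonic.

**(ii)** When $\mathcal D$ is closed under nonempty subsets, the argument above shows that a representation exists exactly when $P_\succ\ge0$ and
$$
P_\succ(y|S)\le P_\succ(y|S\setminus x)\qquad\text{for all }x,y\in S\in\mathcal D\text{ with }x\succ y. \tag{A4}
$$
Indeed, monotonicity implies (A4), and (A4) implies $\ell(y,A)=P_\succ(y|A)$ for $A\in\mathcal D$.

We reduce from the NP-complete betweenness problem (Opatrny, 1979). Given triples $(a,b,c)$, it asks for a linear order placing $b$ between $a$ and $c$ in every triple. Two constraints on the same three alternatives are either equivalent or contradictory, so we may assume that there are no such repetitions.

Let $\mathcal D$ consist of the sets $\{a,b,c\}$ and their nonempty subsets. Put $\varepsilon:=1/\lambda-1\in(0,1]$.

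- At $\{a,b,c\}$, present each of $\{a\}$ and $\{c\}$ with probability $\frac12$. Each of $a$ and $c$ is chosen with probability $\frac12$.
- At a pair, present the pair with probability $\varepsilon$ and each singleton with probability $(1-\varepsilon)/2$. Each alternative is chosen with probability $\frac12$.

At $\beta=0$ we have $P_\succ=\rho$, which satisfies (A4) for every preference. For $0<\beta<1$, the function
$$
F(g):=\frac{\frac12-ug}{(1-\beta)(1+vg)}
$$
is strictly decreasing on $[0,\frac12]$. Therefore
$$
q:=F\Big(\frac{1-\varepsilon}{2}\Big)\ >\ p:=F\Big(\frac12\Big)=\frac{1+v}{2+v}\ \ge\ \frac12 .
$$

At a pair, $P_\succ$ gives $q$ to the worse alternative and $1-q$ to the better one. By (A2), $1-q\ge0$ exactly when $\frac12\ge\beta(1+\varepsilon)/2$, that is, when $\beta\le\lambda$.

At a triple, assume by symmetry that $a\succ c$. Then $P_\succ$ gives $1-p$, $0$ and $p$ to $a$, $b$ and $c$, respectively. There are three cases.

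- If $b\succ a\succ c$, removing $b$ violates (A4) for $a$, since $1-p>1-q$.
- If $a\succ c\succ b$, removing $a$ violates (A4) for $c$, since $p>1-q$.
- If $a\succ b\succ c$ and $\beta\le\lambda$, all instances of (A4) within the triple hold, since $p<q\le1$.

Thus $\mathbf I^M=[0,1]\times[0,\lambda]$ if the betweenness instance has a solution, and $\mathbf I^M=[0,1]\times\{0\}$ otherwise. ∎
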